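# A closed formula for the all-order restoration of the Slavnov-Taylor identities in chiral gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct an explicit linear operator $H$ that inverts the linearized Slavnov-Taylor (ST) operator, antifields included, for any compact gauge group and any scalar and chiral fermion content. At every loop order, $H$ maps the ST breaking to the counterterm that removes it, leaving only the Adler-Bardeen anomaly. The result covers renormalizable models in Lorentz-covariant gauges, and operators of arbitrary dimension in the Landau gauge. It gives the action-like part of the symmetric vertex functional to all orders and for arbitrary normalization conditions. For Yang-Mills theory with massive fermions and singlet axial-vector currents, it contains a contribution of the infrared regulator that is missing from the known all-order formula.

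## 1 Introduction

The subtraction schemes used in practice for chiral gauge theories violate the ST identities. In the absence of anomalies the violation can be removed by local counterterms [2,3]. This is known for operators of any dimension [4,5]. The proofs go through the descent equations and the covariant Poincaré lemma, and they do not end in a formula for the counterterm.

One way to find the counterterms is to express the action-like part of the vertex functional through superficially convergent amplitudes [6,7]. Quadri [1] did this to all orders for semisimple Yang-Mills theory with massive Dirac fermions and singlet vector and axial currents. His formula needs special normalization conditions at all lower orders, chosen so that the non-linear terms drop out.

More recent work concentrates on dimensional regularization with non-anticommuting $\gamma_5$ [8]. It has reached four loops in an Abelian model [9], and one loop in a spontaneously broken Abelian model [10] and in the Standard Model [11]. The usual procedure is to fit an ansatz for the counterterm to the computed breaking.

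Two more general methods are available. Cornella, Feruglio and Vecchi [12] found a scheme-independent one-loop solution for renormalizable models without scalars. It concerns the background Ward identity and involves no ghosts or antifields. Olgoso Ruiz and Vecchi [13] gave an iterative spurion method that is specific to dimensional regularization. It has been applied at one loop to the Standard Model effective theory at dimension six [14].

In this paper we solve the algebraic problem for all these field contents and all loop orders at once. The solution is the operator $H$ of eq. (15). It needs no ansatz and no operator basis. The only operators inverted in it have known spectra, consisting of integers or of Casimir eigenvalues of the gauge group. The scheme may break parity, charge conjugation and rigid gauge invariance.

The new step is a choice of density for each local functional that commutes with the gauge variation, so that no descent equations arise. The choice is made with the Casimir operator of the projective algebra $sl(5)$. It fails only for polynomials in differential forms, which can be treated by hand.

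Casimir splittings of this kind are familiar in projective geometry [15], and conformal primaries are used to represent operators modulo total derivatives [16]. We know of no earlier application to the ST identities. The other ingredients are standard: the contractible pairs and Lie algebra homotopies reviewed in [5], and homological perturbation theory [17].

Sect. 2 defines the models. Sect. 3 constructs $H$, and Sect. 4 applies it to the solutions of the consistency condition. Sect. 5 gives the all-order formulas and compares them with [1]. Sect. 6 contains the conclusions.

## 2 The model

Let $G$ be a compact group with Lie algebra $\mathfrak g$ and totally antisymmetric structure constants $f^{abc}$. The matter fields $\Phi$ are scalars and fermions of either chirality, in arbitrary finite-dimensional representations. We also allow BRST-invariant sources $\beta$, such as those of the singlet currents. The BRST transformations are

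$$sA^a_\mu=\partial_\mu\omega^a+f^{abc}A^b_\mu\omega^c,\qquad s\omega^a=-\tfrac12f^{abc}\omega^b\omega^c,\qquad s\Phi=i\omega^aT^a\Phi .\tag{1}$$

In a broken phase, $\Phi$ denotes the unshifted scalar.

Let $I[A,\Phi,\beta]$ be the integral of any Lorentz-invariant and gauge-invariant polynomial. We use the gauge function $\partial A^a$. The multiplier field and the antighost are eliminated through their equations of motion in the usual way [1,3]. The reduced classical action is

$$\Gamma^{(0)}=I+\int d^4x\,\big(A^{*\mu}_a\,sA^a_\mu+\omega^*_a\,s\omega^a+\Phi^*s\Phi\big).\tag{2}$$

Abelian ghosts are invariant, and no $\omega^*$ is introduced for them.

### 2.1 The linearized ST operator

The ST identity is $(\Gamma,\Gamma)=0$, where $(\cdot,\cdot)$ is the antibracket. Assign antifield number one to $A^*,\Phi^*$ and two to $\omega^*$. The linearized operator then splits as [5]

$$\mathcal S_0=\gamma+\delta,\qquad \gamma^2=\delta^2=\{\gamma,\delta\}=0 .\tag{3}$$

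The operator $\gamma$ equals $s$ on the fields and transforms the antifields like matter fields. The operator $\delta$ lowers the antifield number by one and does not involve the ghosts. It maps $A^*,\Phi^*$ to the Euler derivatives of $I$, and $\omega^*$ to the corresponding Noether combination of $A^*$ and $\Phi^*$.

A *density* is a polynomial in the fields, the antifields, the sources and their derivatives. A *local functional* is a Lorentz-invariant density modulo total derivatives. A term of ghost number $g$ and antifield number $k$ contains $g+k$ ghosts.

We give $\omega$ dimension zero and the other fields their canonical dimensions. The antifield of a field of dimension $d$ has dimension $4-d$. At ghost number zero this counting agrees with that of [1].

### 2.2 Additional symmetries

Let $i_a$ be the derivative with respect to the undifferentiated ghost $\omega^a$. It commutes with total derivatives. The generators of the rigid transformations are

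$$R_a=\{\gamma,i_a\}=\{\mathcal S_0,i_a\},\qquad [R_a,i_b]=f^{abc}i_c .\tag{4}$$

They commute with $\gamma$ and $\delta$.

The radiative corrections obey the ghost equation

$$i_a\Gamma^{(n)}=0,\qquad a\in\mathfrak k,\quad n\ge1,\tag{5}$$

for an ideal $\mathfrak k\subset\mathfrak g$ that depends on the gauge:

- For a general gauge parameter, $\mathfrak k$ is the centre of $\mathfrak g$, because Abelian ghosts are free. For semisimple $\mathfrak g$ the condition is empty.
- In the Landau gauge, $\mathfrak k=\mathfrak g$ [18].

We assume that the subtraction scheme obeys the Quantum Action Principle (QAP) and preserves Lorentz invariance, the multiplier and antighost equations, and eq. (5).

A density or functional is *horizontal* if it is annihilated by all $i_a$ with $a\in\mathfrak k$. It is *basic* if it is also annihilated by the corresponding $R_a$. The operators $R_a$ preserve horizontality, and $\gamma,\delta$ preserve basic elements.

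A local functional of ghost number zero is *admissible* if it is horizontal and either $\mathfrak k=\mathfrak g$ or its antifield number is at most two. Antifield number three requires dimension at least $4+5/2$. Hence every horizontal functional of ghost number zero and dimension at most six is admissible.

## 3 One-loop ST identities

At one loop we must solve $\mathcal S_0X=\Delta$ for a local functional $X$. We first pass from functionals to densities, then invert $\gamma$, and finally include $\delta$.

### 3.1 Canonical densities

We call the matter fields, the sources and the antifields *covariant fields*, and denote them by $\chi$. The *world indices* of a monomial are the indices of its derivatives and of its gauge fields $A_\mu$. Lorentz indices carried by a field $\chi$ are treated as labels.

Let $M_{n,w}$ be the space of densities with $n$ world indices and $w$ covariant fields. Let $N$ and $W$ be the corresponding counting operators. The algebra $gl(4)$ acts on world indices through the derivations $G^\mu{}_\nu$, with $G^\mu{}_\nu A_\sigma=\delta^\mu_\sigma A_\nu$ and likewise on derivatives. Thus $M_{n,w}$ decomposes according to Young diagrams $\lambda$ with $n$ boxes.

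The *form sector* is the part with $w=0$ that is totally antisymmetric in the world indices. It consists of the components of exterior polynomials in $\omega,d\omega,A,dA$. The sum of all other components is the *regular sector*. The operator $\gamma$ commutes with $G^\mu{}_\nu$ and $W$, and these preserve the space of total derivatives. So local functionals also split into the two sectors, compatibly with $\gamma$.

Define even derivations $K^\mu$ as follows. For a multi-index $J=(\nu_1,\dots,\nu_k)$, let $J_j$ be $J$ with $\nu_j$ omitted, and set

$$\begin{aligned}
K^\mu\partial_J\omega&=(k-1)\sum_j\delta^\mu_{\nu_j}\partial_{J_j}\omega,\qquad
K^\mu\partial_J\chi=k\sum_j\delta^\mu_{\nu_j}\partial_{J_j}\chi,\\
K^\mu\partial_JA_\sigma&=k\sum_j\delta^\mu_{\nu_j}\partial_{J_j}A_\sigma+\delta^\mu_\sigma\sum_j\partial_{J_j}A_{\nu_j}.
\end{aligned}\tag{6}$$

These are the variations at $x=0$ under the vector field $x^\mu x^\nu\partial_\nu$. Here $A$ transforms as a one-form and $\omega$ as a scalar, while $\chi$ transforms as a scalar with the extra term $x^\mu\chi$.

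Gauge transformations commute with diffeomorphisms and with local rescalings of $\chi$. Therefore $K^\mu$ commutes with $\gamma$. By (6) it also commutes with $i_a$ and $R_a$. The same holds for the $gl(4)$-invariant operator

$$Q=\partial_\mu K^\mu .$$

**Lemma 1.** *On $M_{n,w}$ the operator $Q$ is diagonalizable, with integer eigenvalues between $0$ and $n(n+w-1)$. The regular sector is the direct sum of the kernel of $Q$ and the total derivatives, and the latter form the image of $Q$.*

*Proof.* Evaluating both sides on the generators in (6) gives

$$[K^\mu,\partial_\nu]=G^\mu{}_\nu+\delta^\mu_\nu(N+W).$$

Introduce

$$c=NW+\tfrac12N(N-1)+\tfrac12\big(G^\mu{}_\nu G^\nu{}_\mu-4N\big).$$

From $[G^\mu{}_\nu,\partial_\rho]=\delta^\mu_\rho\partial_\nu$ one finds

$$[c,\partial_\rho]=\partial_\mu G^\mu{}_\rho+\partial_\rho(N+W)=[Q,\partial_\rho].\tag{7}$$

Hence $c-Q$ commutes with total derivatives.

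The last term of $c$ is the sum of all transpositions of the world indices. On the type $\lambda$, the operator $c$ therefore has the value

$$c(\lambda)=nw+\tfrac12n(n-1)+\sum_{(i,j)\in\lambda}(j-i)\ \le\ n(n+w-1),$$

where $(i,j)$ is the box in row $i$ and column $j$. If $\lambda$ is obtained from $\lambda'$ by adding the box $(i,j)$, then

$$c(\lambda)-c(\lambda')=w+(j-1)+(n-i).\tag{8}$$

The three terms are non-negative. They vanish together only if $w=0$ and $\lambda$ is a single column, that is, in the form sector.

We now show by induction on $n$ that $Q$ is diagonalizable on the type $\lambda$, with integer eigenvalues in $[0,c(\lambda)]$. For $n=0$ we have $Q=0$. In the form sector $Q=0$ as well, since $K^\mu$ annihilates $\omega$, $\partial_\nu\omega$, $A_\nu$ and $\partial_{[\nu}A_{\sigma]}$.

Let $f\in M_{n-1,w}$ have type $\lambda'$, with $Qf=\epsilon f$. By Pieri's rule, the components of $\partial_\mu f$ have types $\lambda$ obtained by adding one box to $\lambda'$. By (7), such a component is an eigenvector of $Q$ with eigenvalue

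$$\epsilon+c(\lambda)-c(\lambda')\le c(\lambda).$$

In the regular sector this is a positive integer, by (8). These components span the regular total derivatives, so $Q$ is diagonalizable and invertible on them. Since every $Qf$ is a total derivative, the regular sector is the direct sum of this subspace and $\ker Q$. ∎

For a regular functional $X=\int f$ with $f\in M_{n,w}$, define the *canonical density*

$$LX=\prod_{j=1}^{n(n+w-1)}\Big(1-\frac Qj\Big)f ,\tag{9}$$

and extend $L$ linearly. By Lemma 1, $LX$ does not depend on the choice of the regular density $f$, and $\int LX=X$. Moreover $L$ commutes with $\gamma$, $i_a$ and $R_a$. In particular, $\gamma X=\Delta$ implies $\gamma LX=L\Delta$ with no total derivative left over.

### 3.2 Inversion of the gauge variation

**Regular sector.** We use the standard generators of the algebra of densities [5]:

- the symmetrized derivatives $u=\partial_{(\mu_1}\cdots\partial_{\mu_{k-1}}A_{\mu_k)}$, with $k\ge1$, and their variations $v=\gamma u$;
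- the undifferentiated ghosts $\omega^a$;
- the independent components $\tau$ of $F_{\mu\nu}$, $\chi$ and their covariant derivatives, for which $\gamma\tau=\omega^aR_a\tau$.

Set $\sigma=\sum u\,\partial/\partial v$. Then $N_u=\{\gamma,\sigma\}$ counts the variables $u$ and $v$. Let $\pi_0$ be the projector that sets $u=v=0$.

On the image of $\pi_0$, write $R_a=R^\tau_a+R^\omega_a$, where the two terms rotate $\tau$ and $\omega$ respectively. Define the Casimir operators $C_\tau=-R^\tau_aR^\tau_a$ and $C=-R_aR_a$. Then

$$\{\gamma,R^\tau_ai_a\}=R^\tau_a(R^\tau_a+R^\omega_a)+f^{bac}\omega^bR^\tau_ci_a=-C_\tau,\qquad \{\gamma,R_ai_a\}=-C ,$$

where we used $R^\omega_c=-f^{bac}\omega^bi_a$.

Let $\pi_1$ be $\pi_0$ followed by the projector on $\ker C_\tau$. Let $\pi$ be $\pi_1$ followed by the projector on $\ker C$. Throughout, the inverse of a diagonalizable operator is taken to be zero on its kernel. For regular $X$ define

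$$hX=\int\Big(N_u^{-1}\sigma-C_\tau^{-1}R^\tau_ai_a\,\pi_0-C^{-1}R_ai_a\,\pi_1\Big)LX,\qquad pX=\int\pi LX .\tag{10}$$

The operators $N_u$, $C_\tau$, $C$ and the projectors commute with $\gamma$. The anticommutators of $\gamma$ with the three terms in (10) are therefore $1-\pi_0$, $\pi_0-\pi_1$ and $\pi_1-\pi$. Since $L$ commutes with $\gamma$, we obtain

$$\gamma h+h\gamma=1-p .\tag{11}$$

Both $h$ and $p$ preserve basic functionals. Indeed, all the operators in (10) commute with rigid transformations. The operators $\sigma$ and $R^\tau_bi_b$ anticommute with $i_a$, while $N_u$ and $C_\tau$ commute with it. On a basic density, only the ideal complementary to $\mathfrak k$ contributes to $R_bi_b$ and $C$, and this ideal commutes with $\mathfrak k$.

The image of $\pi$ consists of sums of products $\theta(\omega)P(\tau)$ with both factors invariant. For a basic density, $\theta$ is an invariant alternating form on the semisimple algebra $\mathfrak g/\mathfrak k$. There is no such form in degree one or two. If $\mathfrak k=\mathfrak g$, there is none in any positive degree. Thus, for basic $X$ containing $r$ ghosts,

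$$pX=0\qquad\text{if } r=1,2,\quad\text{or if }\ \mathfrak k=\mathfrak g\ \text{ and } r\ge1 .\tag{12}$$

**Form sector.** This sector has no antifields, so $h$ is needed only on functionals with one ghost. Let a superscript $[j]$ denote the part of degree $j$ in $A$. Let $\iota$ be the substitution $\omega\to0$, $\partial_\mu\omega\to A_\mu$. Define

$$\kappa\Delta=\int d^4x\,A^a_\mu\;\iota\,\frac{\delta\Delta}{\delta A^a_\mu},\qquad
h\Delta=\tfrac13\kappa\Delta^{[2]}+\tfrac1{12}\,\kappa\Big(\Delta-\tfrac13\gamma\kappa\Delta^{[2]}\Big)^{[3]} .\tag{13}$$

Apart from a constant, a ghost-free functional of this sector is $X=X^{[3]}+X^{[4]}$. The two terms have the types $\epsilon AA\partial A$ and $\epsilon AAAA$. Their Euler derivatives contain one and three undifferentiated gauge fields respectively.

Let $\gamma_0$ be the Abelian variation $A_\mu\to\partial_\mu\omega$. It commutes with the Euler derivative, and $\iota\gamma_0$ counts the undifferentiated gauge fields. Therefore $\kappa\gamma_0X^{[3]}=3X^{[3]}$ and $\kappa\gamma_0X^{[4]}=12X^{[4]}$. Inserting $\Delta=\gamma X$ into (13) gives $h\gamma X=X$.

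In this sector we let $pX$ be the constant term of $X$. For every functional without ghosts and antifields we then have

$$X=h\gamma X+pX,\tag{14}$$

and $pX$ is the integral of a gauge-invariant density.

The operator $h$ preserves Lorentz invariance, dimension and antifield number. It does not depend on $I$. Appendix A works out an example.

### 3.3 Completing the construction

Let $C_{\mathfrak k}=-\sum_{a\in\mathfrak k}R_aR_a$, and let $\Pi$ be the projector on its kernel. For $\mathfrak k=0$ one has $\Pi=1$. On functionals of ghost number one define

$$\boxed{\,H=\sum_{j\ge0}(-h\delta)^j\,h\,\Pi\;-\;C_{\mathfrak k}^{-1}\sum_{a\in\mathfrak k}R_ai_a\,(1-\Pi)\,}\tag{15}$$

The series terminates because $\delta$ lowers the antifield number. Up to dimension six it reduces to $h-h\delta h+h\delta h\delta h$.

**Theorem 1.** *If $X$ is admissible, then $H\mathcal S_0X$ is admissible and*

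$$X=H\mathcal S_0X+\mathcal S_0V+X_{\rm inv},\tag{16}$$

*where $V$ is local and $X_{\rm inv}$ is the integral of a gauge-invariant density. In particular, if $\mathcal S_0X=\Delta$ has an admissible solution, then $H\Delta$ is one.*

*Proof.* Since $\Pi$ commutes with $\mathcal S_0$ and preserves horizontality, we can treat $(1-\Pi)X$ and $\Pi X$ separately.

Suppose $\Pi X=0$. By (4), $i_a\mathcal S_0X=R_aX$ for $a\in\mathfrak k$. The last term of (15) then gives $H\mathcal S_0X=X$.

Suppose now that $X$ is basic. Put $\Delta=\mathcal S_0X$, and let a subscript denote the antifield number, so that $\Delta_k=\gamma X_k+\delta X_{k+1}$. Starting from the highest $k$, define

$$U_k=h(\Delta_k-\delta U_{k+1}),\qquad \tilde X_k=X_k-\delta V_{k+1},\qquad V_k=h\tilde X_k\quad(k\ge1),\tag{17}$$

with the first two definitions used also for $k=0$. All these functionals are basic, and $H\Delta=\sum_kU_k$.

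We claim that $\tilde X_k=U_k+\gamma V_k$ for $k\ge1$. Assume this at level $k+1$. Then

$$\gamma\tilde X_k=\gamma X_k+\delta\gamma V_{k+1}=\gamma X_k+\delta(X_{k+1}-U_{k+1})=\Delta_k-\delta U_{k+1},$$

so $h\gamma\tilde X_k=U_k$. For $k\ge1$ the functional $\tilde X_k$ is regular and contains $k$ ghosts. By admissibility and (12), $p\tilde X_k=0$, and (11) proves the claim.

For $k=0$, eq. (14) gives $\tilde X_0=U_0+p\tilde X_0$. Summing over $k$ yields (16), with $V=\sum_kV_k$ and $X_{\rm inv}=p\tilde X_0$. Finally, $H\mathcal S_0$ does not raise the antifield number, so $H\Delta$ is admissible. ∎

## 4 Consistency conditions

Theorem 1 presupposes that a solution exists. We now assume only the Wess-Zumino condition and the constraints that come from the ghost equation:

$$\mathcal S_0\Delta=0,\qquad i_ai_b\Delta=0,\qquad i_a\Pi\Delta=0\qquad(a,b\in\mathfrak k).\tag{18}$$

For an invariant symmetric tensor $d_{abc}$, the Adler-Bardeen cocycle is [2,3]

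$$\mathcal A_d=\int d^4x\,\epsilon^{\mu\nu\rho\sigma}d_{abc}\,\partial_\mu\omega^aA^b_\nu\Big(\partial_\rho A^c_\sigma+\tfrac14f^{cde}A^d_\rho A^e_\sigma\Big).$$

Under $\kappa$, each of its terms produces the factor $\epsilon^{\mu\nu\rho\sigma}d_{abc}A^a_\mu A^b_\nu=0$. Hence $h\mathcal A_d=0$.

**Theorem 2.** *Let $\Delta$ be a local functional of ghost number one obeying (18). Assume that $\mathfrak k=\mathfrak g$, or that $\Delta$ has dimension at most four. Then $H\Delta$ is admissible and*

$$\Delta=\mathcal S_0H\Delta+\mathcal A_d\tag{19}$$

*for some invariant symmetric $d$. The functional $\Delta$ is the variation of an admissible functional if and only if $d=0$.*

That $\mathcal A_d$ is the obstruction is classical [2–5]. The content of (19) is the explicit form of the first term.

*Proof.* Put $\Delta'=(1-\Pi)\Delta$. Eq. (4) and $\mathcal S_0\Delta'=0$ give $\mathcal S_0H\Delta'=\Delta'$. By (18) each $i_a\Delta'$ with $a\in\mathfrak k$ is horizontal, and hence so is $H\Delta'$. It remains to treat basic $\Delta$.

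Define $U_k$ as in (17), and put $D_k=\Delta_k-\delta U_{k+1}$. If $\gamma U_{k+1}=D_{k+1}$, then

$$\gamma D_k=\gamma\Delta_k+\delta\Delta_{k+1}=0 .$$

The functional $D_k$ is basic and contains $k+1$ ghosts. By (12), $p$ annihilates its regular part if $k\le1$ or $\mathfrak k=\mathfrak g$. In dimension at most four, the only further case is $D_2$, which has the type $\omega^*\omega\omega\omega$. Here $pD_2=0$ too, because there is no invariant linear in the non-Abelian $\omega^*$.

Descending in $k$ and using (11), we find that $\Delta-\mathcal S_0H\Delta=D-\gamma hD$, where $D$ is the form-sector part of $D_0$. We shall show that

$$D=\gamma X+\mathcal A_d\tag{20}$$

with $X$ in the form sector. Then (14) and $h\mathcal A_d=0$ give $\gamma hD=\gamma X$, which proves (19).

The part of $D$ that is not $\mathfrak g$-invariant is $\gamma$-exact by (4), so we may take $D$ invariant. Then $\gamma i_aD=R_aD=0$. Since $i_aD$ has no ghosts, this implies $0=R_bi_aD=f^{bac}i_cD$. Together with horizontality along the centre, it follows that $i_aD=0$ for all $a\in\mathfrak g$.

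The coefficient of $\omega^a$ in $D$ is therefore a total derivative, and

$$D=\int d^4x\,\epsilon^{\mu\nu\rho\sigma}\partial_\mu\omega^a\big(t_{abc}A^b_\nu\partial_\rho A^c_\sigma+q_{abcd}A^b_\nu A^c_\rho A^d_\sigma\big).$$

Both tensors are invariant. The tensor $t$ is symmetric in $b,c$, and $q$ is antisymmetric in $b,c,d$.

Let $d$ be the totally symmetric part of $t$. We remove $t$ by subtracting $\mathcal A_d$ and the variation of

$$\tfrac13\int d^4x\,\epsilon^{\mu\nu\rho\sigma}(t_{abc}-t_{bac})A^a_\mu A^b_\nu\partial_\rho A^c_\sigma .$$

For the remainder, the term of $\gamma D=0$ with two gauge fields gives $q_{(ab)cd}=0$. So $q$ is totally antisymmetric, and the remainder is the variation of $\frac14\int\epsilon^{\mu\nu\rho\sigma}q_{abcd}A^a_\mu A^b_\nu A^c_\rho A^d_\sigma$. This proves (20).

The functional $H\Delta$ is horizontal. In dimension at most four its antifield number is at most two, so it is admissible in both cases. If $\Delta$ is the variation of an admissible functional, Theorem 1 gives $\Delta=\mathcal S_0H\Delta$, and hence $d=0$. ∎

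## 5 Higher orders

### 5.1 Counterterms

Suppose that the ST identities have been restored below order $n$ by admissible counterterms. Let $\Gamma^{(n)}_{\rm sub}$ be the subtracted $n$-loop functional. By the QAP [3], the breaking

$$\Delta^{(n)}=\mathcal S_0\Gamma^{(n)}_{\rm sub}+\tfrac12\sum_{j=1}^{n-1}\big(\Gamma^{(j)},\Gamma^{(n-j)}\big)\tag{21}$$

is local and $\mathcal S_0$-closed. In an effective theory this is understood at each order in the inverse heavy scale.

The other conditions in (18) follow from (5). Since $i_a$ is a derivation of the antibracket, the sum in (21) is horizontal. Thus $i_a\Delta^{(n)}=R_a\Gamma^{(n)}_{\rm sub}$ for $a\in\mathfrak k$, which is horizontal. Applying $\Pi$ to (21) shows that $\Pi\Delta^{(n)}$ is basic.

This last step uses an expansion around $\Phi=0$. For a broken phase with $\mathfrak k\neq0$, we assume that the breaking is obtained from that of the symmetric phase by shifting the scalars, as it is in minimal subtraction. Theorem 2 now gives the following result.

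**Corollary 1.** *Consider a renormalizable model with any gauge parameter, or a model with operators of any dimension in the Landau gauge. At every order $n$, the counterterm*

$$\Upsilon^{(n)}=-H\Delta^{(n)}\tag{22}$$

*preserves the ghost equation and reduces the breaking to an Adler-Bardeen term $\mathcal A_{d^{(n)}}$. If $d^{(n)}=0$, all admissible restoring counterterms are obtained by adding admissible $\mathcal S_0$-invariants to (22).*

The vanishing of $d^{(n)}$ for anomaly-free fermion representations is the Adler-Bardeen theorem [3,19], which we do not reprove.

For operators of dimension five or six with a general gauge parameter, Theorem 1 still applies. There (22) restores the identity whenever any counterterm of dimension at most six compatible with (5) does.

### 5.2 The action-like part

Consider a renormalizable model whose amplitudes can be expanded around zero momentum, if necessary with an infrared regulator. Let $t^4$ be the projector on the terms of dimension at most four in this expansion. The symmetric vertex functional obeys (5) and

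$$\mathcal S_0\Gamma^{(n)}+\tfrac12\sum_{j=1}^{n-1}\big(\Gamma^{(j)},\Gamma^{(n-j)}\big)+\Xi^{(n)}=0 .\tag{23}$$

Here $\Xi^{(n)}$ is the soft breaking due to the regulator, and it vanishes if there is no regulator. Define

$$E^{(n)}=t^4\Big[\mathcal S_0(1-t^4)\Gamma^{(n)}+\tfrac12\sum_{j=1}^{n-1}\big(\Gamma^{(j)},\Gamma^{(n-j)}\big)+\Xi^{(n)}\Big].\tag{24}$$

The first term contains only superficially convergent amplitudes, and the second only lower orders.

**Corollary 2.** *For arbitrary normalization conditions at the lower orders,*

$$\boxed{\,t^4\Gamma^{(n)}=Z^{(n)}-HE^{(n)},\qquad \mathcal S_0Z^{(n)}=0\,}\tag{25}$$

*where $Z^{(n)}$ is an admissible action-like invariant that can be chosen freely. The complete set of relations that the action-like projection of (23) imposes on the amplitudes in (24) is the requirement that $HE^{(n)}$ be horizontal and that $E^{(n)}=\mathcal S_0HE^{(n)}$.*

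*Proof.* In a renormalizable model $\mathcal S_0$ and $H$ do not raise the dimension. The projection of (23) is therefore $\mathcal S_0t^4\Gamma^{(n)}=-E^{(n)}$. By Theorem 1, it has an admissible solution exactly when the stated relations hold, and $-HE^{(n)}$ is then one solution. Any two solutions differ by an invariant. Adding an invariant counterterm at order $n$ shifts $Z^{(n)}$ by that invariant and leaves $E^{(n)}$ unchanged. ∎

Thus the problem becomes linear and homogeneous in the variables $Z^{(n)}$, with no special normalization conditions. This change of variables is the analogue of Kuranishi's map in deformation theory [17].

### 5.3 Massive fermions and singlet currents

The model of [1] has semisimple $\mathfrak g$ and

$$I=\int d^4x\Big(-\frac1{4g^2}F^a_{\mu\nu}F^{a\mu\nu}+\bar\psi(i\gamma^\mu D_\mu-M)\psi+\beta^V_\mu\bar\psi\gamma^\mu\psi+\beta^A_\mu\bar\psi\gamma^\mu\gamma^5\psi\Big).$$

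The infrared regulator is $s\int\bar\rho\,(\frac12A^2+\bar\omega\omega)$, with $s\bar\rho=m^2$. In terms of the redefined antifields of [1], the identity at $\bar\rho=0$ is (23) with

$$\Xi^{(n)}=m^2\,\frac{\partial\Gamma^{(n)}}{\partial\bar\rho}.$$

The terms of $\Xi^{(n)}$ of dimension at most two affect only the terms of the same dimension in (25), such as the gluon mass term. Its terms of dimension three and four are superficially convergent.

The non-invariant terms found in [1] are multiples of

$$X_1=\int d^4x\,\bar\psi\gamma^\mu A^a_\mu T^a\psi,\qquad X_2=\int d^4x\,\big(i\bar\psi T^a\omega^aY-i\bar YT^a\omega^a\psi\big),$$

where $Y,\bar Y$ are the fermionic antifields. Both densities are annihilated by $K^\mu$ and so are canonical. Eq. (10) gives $pX_1=0$ and $hX_2=0$. By (17), $H\mathcal S_0X_1=X_1$ and $H\mathcal S_0X_2=X_2$. The $M$-dependent breaking displayed in [1] is a combination of $\mathcal S_0X_1$ and $\mathcal S_0X_2$, so (25) returns these two terms with the coefficients found there.

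The formula of [1] has no counterpart of the dimension-four part of $\Xi^{(n)}$. The power counting used there assigns dimension two to the factor $m^2$. However, the convergent zero-momentum amplitudes multiplying this factor can behave like $1/m^2$.

This contribution is already non-zero at one loop. Take $\mathfrak g$ simple, with $f^{acd}f^{bcd}=C_A\delta^{ab}$, and set $g$ and the gauge parameter $\alpha$ to one. Appendix B shows that every solution of the regulated identity has

$$t^4\Gamma^{(1)}\ \supset\ \frac{C_A}{192\pi^2}\int d^4x\,(\partial A^a)^2\tag{26}$$

in addition to the transverse kinetic term, for every $m\neq0$. The two-derivative gluon kinetic term in the formula of [1] is transverse. With $t^4$ defined, as it is there, by the momentum expansion at fixed $m$, that formula must therefore be completed by the regulator term in (24).

## 6 Conclusions

A single operator, eq. (15), gives the symmetry-restoring counterterms (22) and the action-like part (25) at every loop order. Compared with [1], it allows chiral representations, scalars, Abelian factors and arbitrary normalization conditions, and it includes the full effect of the infrared regulator. Compared with the general methods of [12–14], it applies to the full ST identity with antifields, at all orders and independently of the regularization. In the Landau gauge it covers effective theories, including that of the Standard Model, at every operator dimension.

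Two cases are not covered. The first is counterterms of antifield number three or more outside the Landau gauge, which occur only above dimension six. The second is gauges in which an Abelian ghost interacts, so that (5) fails. The loop integrals entering $\Delta^{(n)}$ or $E^{(n)}$ remain the input of the formulas.

## A An example

Let $X=\int f$ with $f=(\partial A)^2$, where colour indices are contracted. Introduce the total derivatives

$$t_1=\partial_\mu(A^\mu\,\partial A),\qquad t_2=\partial_\mu(A_\nu\partial^\nu A^\mu),\qquad t_3=\partial_\mu(A_\nu\partial^\mu A^\nu).$$

Eq. (6) gives $Qf=4t_1$ and

$$Qt_1=6t_1+3t_2+t_3,\qquad Qt_2=2t_1+5t_2+3t_3,\qquad Qt_3=2t_1+2t_2+6t_3 .$$

The eigenvalues on the total derivatives are $3$, $4$ and $10$, in agreement with Lemma 1. The canonical density is

$$LX=(\partial A)^2-\tfrac45t_1+\tfrac8{15}t_2-\tfrac2{15}t_3 .$$

The projector $\pi$ replaces $A_\mu$ by zero and $\partial_\mu A_\nu$ by $\frac12F_{\mu\nu}$. It sends $f$ and $t_1$ to zero, $t_2$ to $-\frac14F^2$, and $t_3$ to $\frac14F^2$. Hence $pX=-\frac16\int F^2$, and

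$$H\mathcal S_0X=\int d^4x\,\Big((\partial A)^2+\tfrac16F_{\mu\nu}F^{\mu\nu}\Big).$$

This differs from $X$ by an invariant, as Theorem 1 requires.

## B The longitudinal two-point function

At $\beta^A=0$, dimensional regularization preserves the regulated ST identity. The fermion loop is transverse. For $g=\alpha=1$, the Euclidean gluon and ghost propagators are $\delta_{\mu\nu}D_k$ and $D_k$, with $D_k=(k^2+m^2)^{-1}$.

Put $q=k+p$. In $d$ dimensions the gluon loop, the ghost loop and the tadpole give

$$\Pi_{\mu\nu}=C_A\int\frac{d^dk}{(2\pi)^d}\Big[\big(-\tfrac12V_{\mu\alpha\beta}V_{\nu\alpha\beta}+k_\mu q_\nu\big)D_kD_q+(d-1)\delta_{\mu\nu}D_k\Big].$$

Up to an overall sign, the three-gluon vertex obeys

$$p_\mu V_{\mu\alpha\beta}=(q^2\delta_{\alpha\beta}-q_\alpha q_\beta)-(k^2\delta_{\alpha\beta}-k_\alpha k_\beta).$$

After contraction with $p_\mu p_\nu$, the coefficient of $D_kD_q$ is

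$$\begin{aligned}&-\tfrac12(d-1)(k^4+q^4)+(d-2)k^2q^2+(k\cdot q)^2+(p\cdot k)(p\cdot q)\\&\qquad=-\tfrac12(d-2)(k^2-q^2)^2-\tfrac12p^2(k^2+q^2).\end{aligned}$$

Let $T=\int D_k$ and $B(p^2)=\int D_kD_q$. Shifting the loop momentum gives

$$\int(k^2-q^2)^2D_kD_q=2p^2T,\qquad \int(k^2+q^2)D_kD_q=2T-2m^2B .$$

The terms in $T$ cancel against the tadpole, and

$$\frac{p_\mu p_\nu}{p^2}\Pi_{\mu\nu}=C_Am^2B(p^2)=C_Am^2B(0)-\frac{C_A}{96\pi^2}\,p^2+O(p^4).$$

In the last step we used, at $d=4$,

$$B(p^2)-B(0)=-\frac1{16\pi^2}\int_0^1dx\,\ln\Big(1+x(1-x)\frac{p^2}{m^2}\Big).$$

Continuation to Minkowski space gives (26).

The one-loop solution in any other scheme differs from this one by a local functional $X+\bar\rho X'$ with $\mathcal S_0X+m^2X'=0$. Ultraviolet power counting bounds the dimension of $X$ by four and that of $X'$ by two. A term $(\partial A)^2$ in $X$ would contribute $\omega\,\Box\,\partial A$ to $\mathcal S_0X$. This monomial has dimension four, and neither the other terms of $X$ nor $X'$ can cancel it. The coefficient in (26) is therefore scheme-independent.
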